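# Fundamental diagram of layered zigzags: an exact second-order law at low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth velocity of the zigzag model, a multidimensional generalization of TASEP equivalent to the stacking of cubes, is studied at low density. We prove that its quadratic term is an explicit function of the linear one. At equal densities $u=1-\alpha\rho+\frac23\alpha(\alpha-1)\rho^2+O(\rho^{2+\eta})$ in every dimension, where $\alpha$ is a constant of Brownian last passage percolation. This disproves i) the two-density formula conjectured by Tamm, Nechaev and Majumdar, ii) the growth equation of Olejarz, Krapivsky, Redner and Mallick in every dimension $d\ge4$, and iii) the deformations of that equation which were fitted to simulations in $d=3$. The diagonal conjecture $u=(1-\rho)(1-\rho/2)$ is compatible with the law and remains open.

---

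The particle velocity of the totally asymmetric simple exclusion process (TASEP) is known exactly, $u=1-\rho$. It fixes the limit shape of planar corner growth [1] and the nonlinearity of the associated Kardar–Parisi–Zhang equation [2]. In 2+1 dimensions exact velocities have been found for several anisotropic models [3,4], but for the plain stacking of cubes there are only conjectures. Tamm, Nechaev and Majumdar [5] represented this process as a system of nonintersecting zigzags and proposed the fundamental diagram

$$
u=(1-\rho_1)(1-\rho_2)\left(1+\frac{2\rho_1\rho_2}{(\rho_1+\rho_2)(2-\rho_1-\rho_2)}\right).\tag{1}
$$

Olejarz, Krapivsky, Redner and Mallick [6] later conjectured, for growth in any dimension $d=n+1$, that

$$
u=\prod_{\emptyset\ne I\subset\{1,\dots,n\}}\left(1+\frac1{\sum_{i\in I}a_i}\right)^{(-1)^{|I|}},\qquad a_i=\frac1{\rho_i}-1 .\tag{2}
$$

For $n=2$ and equal densities both formulas give $(1-\rho)(1-\rho/2)$. Simulations at $\rho=1/2$ exceed this value by almost one percent, and the meaning of the discrepancy has been disputed [6–8]. The rigorous theory provides the hydrodynamic limit [9], continuity of the limit shape [10], and its size up to constant factors [11]. Near an axis, Brownian approximation gives the leading term [10,12–14]. To our knowledge the next term has not been determined for any $n\ge2$. In this Letter we find it for all $n$, with a complete proof, and use it to test (1) and (2).

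The model consists of integer heights $h_v$, $v\in\mathbb Z^n$. Each grows by one at unit rate, provided that $h_{v+e_i}>h_v+1$ for all $i$. The case $n=2$ is that of [5]. It is convenient to use $H_v=h_{-v}+\sum_iv_i$. At each ring of a Poisson clock attached to $v$,

$$
H_v\to\min(H_v+1,\,H_{v-e_1},\dots,H_{v-e_n}).\tag{3}
$$

We define $u(\rho_1,\dots,\rho_n)$ as the limit of $H_0(t)/t$ for the tilted plane $H_v(0)=\lfloor-a\cdot v\rfloor$. This is the velocity entering the hydrodynamic equation.

The dynamics has a reformulation in terms of optimal paths. Call $X(t)$, with $X(0)=0$, a *block process* if its increments on consecutive intervals of some length $b$, the blocks, are independent and identically distributed paths. We always assume that $\sup_{[0,b]}|X|$ has all moments. Attach an independent copy $X_v$ to each site, and write $|x|=\sum_ix_i$ for $x\ge0$. A path from $(x,s)$ to $(y,t)$ visits sites $x=v_0,\dots,v_k=y$, with $v_i-v_{i-1}\in\{e_1,\dots,e_n\}$, and jumps at times $s\le t_1\le\dots\le t_k\le t$. Its weight is the sum of the increments it collects,

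$$
X_y(t)-X_x(s)+\sum_{i=1}^k\left(X_{v_{i-1}}-X_{v_i}\right)(t_i).\tag{4}
$$

Let $G_X(x,s;y,t)$ be the supremum of the weights, and $G_X(y,t)=G_X(0,0;y,t)$. By the superadditive ergodic theorem $N^{-1}G_X(\lfloor Nx\rfloor,Nt)$ converges in mean to a function $g_X(x,t)$, which is superadditive and homogeneous of degree one. We put $g_X(x)=g_X(x,1)$. For standard Brownian motion $B$, scaling gives $g_B(x,t)=\beta(x)\sqrt t$ with $\beta(sx)=\sqrt s\,\beta(x)$.

Let $P(t)$ be $t$ minus a unit-rate Poisson process. Then $H_v(t)=\min_{w\le v}[H_w(0)+t-G_P(w,0;v,t)]$, since the right side also obeys (3). Thus the surface grown inside a corner has rescaled height $1-g_P(x)$, and the velocity is given by the usual Hopf–Lax formula [9],

$$
1-u=\sup_{x\ge0}\,[\,g_P(x)-a\cdot x\,].\tag{5}
$$

Our main result is the following. *For every $n$ there is $\eta>0$ such that, uniformly in the direction of $x\to0$,*

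$$
g_P(x)=\beta(x)-\frac{\beta(x)^2}{6}-\frac{|x|}{3}+O(|x|^{1+\eta}).\tag{6}
$$

*Consequently, with $\hat s=s/(1-2s/3)$ and $\rho=\max_i\rho_i\to0$,*

$$
\widehat{1-u}=\psi(\hat\rho_1,\dots,\hat\rho_n)+O(\rho^{2+\eta}),\qquad 
\psi(\rho_1,\dots,\rho_n)=\sup_{x\ne0}\frac{\beta(x)^2}{4\sum_ix_i/\rho_i}.\tag{7}
$$

*At equal densities, with $\alpha=\psi(1,\dots,1)$,*

$$
u=1-\alpha\rho+\tfrac23\alpha(\alpha-1)\rho^2+O(\rho^{2+\eta}).\tag{8}
$$

The function $\psi$ is homogeneous of degree one. So a single substitution, the same in all dimensions, removes the whole quadratic term of the fundamental diagram.

To pass from (6) to (7), note that $g_P\le1$, so only $|x|=O(\rho)$ matters in (5). By (6), only $|x|=O(\rho^2)$ then matters. Since $a_i+\frac13=1/\hat\rho_i$, we have to maximize $\beta-\beta^2/6-\sum_ix_i/\hat\rho_i$. On the ray $s^2x$ this is quadratic in $s$, with maximum $[\frac23+4\beta(x)^{-2}\sum_ix_i/\hat\rho_i]^{-1}$. Optimizing over rays gives (7).

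Below, $C$ and $c$ are positive constants depending only on $n$. We use three known facts.

i) For i.i.d. weights $\xi\ge0$ on $\mathbb Z^{n+1}$, the heaviest directed path of $N$ sites from the origin has mean weight at most $CN\int_0^\infty\mathbb P(\xi>s)^{1/(n+1)}ds\le CN\|\xi\|_{n+2}$ [15]. Apply this to the site–block pairs met by a path. If the pair $(X,X')$ is a block process with $b\le1$, then for $|x|=1$

$$
|g_X(x)-g_{X'}(x)|\le Cb^{-1}\Big\|\sup_{[0,b]}|X-X'|\Big\|_{n+2}.\tag{9}
$$

ii) Along a fixed sequence of $k$ sites, the optimal Brownian weight in unit time is distributed as the largest eigenvalue of a $k\times k$ GUE matrix [16]. In particular $\beta(e_i)=2$. Together with (9) and superadditivity this gives constants $c_0,C_0>0$ such that

$$
2c_0\sqrt{|x|}\le\mathbb EG_B(x,1)\le\beta(x)\le C_0\sqrt{|x|},\qquad\beta(x+y)^2\ge\beta(x)^2+4|y|.\tag{10}
$$

iii) Brownian motion on $[0,T]$, $T\ge1$, satisfies $|B(t)-B(s)|\le|t-s|^{2/5}$ for all $|t-s|\le\tau$, except with probability $CT\exp(-c\tau^{-1/5})$. We call this the Hölder bound.

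The derivation of (6) uses two auxiliary walks. Let $S$ be the simple $\pm1$ random walk. Let $Q(t)=\frac13\sum_{i\le9t/2}(1-\gamma_i)$, where the $\gamma_i$ are independent and $\mathbb P(\gamma_i=k)=2^{-k-1}$, $k\ge0$. The processes $B,S,P,Q$ are centered, with unit variance per unit time. Their third cumulant per unit time is $\kappa=0$ for $B,S$ and $\kappa=-1$ for $P,Q$. We shall show that *for $(W,W')=(S,B)$ and for $(W,W')=(P,Q)$,*

$$
g_W(x)-g_{W'}(x)=g_W(|x|e_1)-g_{W'}(|x|e_1)+O(|x|^{1+\eta}).\tag{11}
$$

In other words, once three cumulants agree, the difference between two models is a fixed cost per jump, much as in Siegmund's corrected diffusion approximation [17]. This cost can be read off in one dimension, where $g_P(se_1)=g_S(se_1)=2\sqrt s-s$ for $s\le1$ [1,18]. We may take $\eta\le1/2$.

Grant (11) for the moment. Its first case gives $g_S(x,t)=\beta(x)\sqrt t-|x|+O(|x|^{1+\eta})$, uniformly for $t$ in compact subsets of $(0,\infty)$. The two values of $\kappa$ are connected by the exact relation

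$$
3g_Q(x)=g_S\big(x,\,9-3g_Q(x)\big).\tag{12}
$$

Hence $g_Q=\beta\sqrt{1-g_Q/3}-|x|/3+O(|x|^{1+\eta})$, so $g_Q$ has the expansion (6). On the axis this expansion reads $2\sqrt{|x|}-|x|$, which agrees with $g_P$. The second case of (11) now yields (6).

To prove (12) we describe one family of staircases in two ways, using a shear familiar from nonintersecting walks [19]. For integer $\tau$ put $A_v(\tau)=(\tau-G_S(v,\tau))/2$. With independent fair bits $\xi_v(\tau)\in\{0,1\}$,

$$
A_v(\tau)=\min\Big(A_v(\tau-1)+\xi_v(\tau),\ \min_iA_{v-e_i}(\tau)\Big),
$$

where sites outside the positive orthant are omitted. So the staircase $(\tau-A_v(\tau),A_v(\tau))$ steps up or right with equal probabilities. It is forced to the right whenever an up step would take it above a staircase $v-e_i$.

Let $\Gamma_v(k)$ be the height of its $k$th right step, with $\Gamma_v(0)=0$. After each right step it climbs a geometric number of steps, unless it is blocked earlier. By induction over the sites, $\Gamma$ has the law of the solution of

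$$
\Gamma_v(k)=\min\Big(\Gamma_v(k-1)+\gamma_v(k),\ \min_i\Gamma_{v-e_i}(k)\Big)
$$

with independent geometric $\gamma_v(k)$. Thus $Z=k-\Gamma_v(k)$ has the law of $3G_Q(v,2k/9)$. The identity $A_v(k+\Gamma_v(k))=\Gamma_v(k)$ says that $Z=G_S(v,2k-Z)$. Since $G_S(v,\cdot)$ changes by one per step, we may take $v=\lfloor Nx\rfloor$, $k=9N/2$ and pass to the limit. This gives (12).

It remains to prove (11). We reduce it to the following locality property. *Let $(B,X,Y)$ be a block process with small block length $b$, where $B$ is a standard Brownian motion. Suppose that $X(b)=Y(b)$, and that $|X-B|\le\lambda$ and $|Y-B|\le\lambda$ on $[0,b]$, where $\lambda\le b^2$. Then there is a number $\bar\mu$ such that*

$$
|g_X(x)-g_Y(x)-\bar\mu|\le C\lambda b^c\qquad\text{for all }|x|=1.\tag{13}
$$

For the reduction, couple each walk $W\in\{S,P,Q\}$ to $B$ on $[0,\ell]$, where $\ell$ is a large even integer. Let $U$ be independent of $W$ and uniform on a centered interval whose length is the lattice span of $W(\ell)$. Then $|U|\le1$. The distribution function $F$ of $W(\ell)+U$ interpolates that of $W(\ell)$ linearly between lattice midpoints. The lattice Edgeworth expansion [20] therefore gives, uniformly in $z$,

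$$
F(z\sqrt\ell)=\Phi(z)-\frac{\kappa}{6\sqrt\ell}(z^2-1)\Phi'(z)+O(1/\ell),
$$

with $\Phi$ the normal distribution function. Set

$$
W(\ell)+U=F^{-1}\big(\Phi(B(\ell)/\sqrt\ell)\big),\qquad \zeta=B(\ell)+\frac\kappa6\left(\frac{B(\ell)^2}{\ell}-1\right).
$$

When $B(\ell)^2\le\frac12\ell\ln\ell$, inversion of the expansion shows that $|W(\ell)+U-\zeta|\le C\ell^{-1/4}$. The complementary event has probability at most $2\ell^{-1/4}$. The Komlós–Major–Tusnády theorem [21] supplies a coupling with $\mathbb Ee^{c|W(\ell)+U-B(\ell)|}\le\ell^C$. Our monotone coupling obeys the same bound, because it minimizes convex costs. By the Cauchy–Schwarz inequality,

$$
\|W(\ell)+U-\zeta\|_{n+2}\le C\ell^{-c}.\tag{14}
$$

To fill in the path we use the theorem of Dimitrov and Wu [22], which covers Bernoulli, Poisson and geometric steps (log-concave laws with exponential moments, bounded on one side). It couples the walk conditioned on $W(\ell)=z$ to a Brownian bridge plus $tz/\ell$, so that their maximal distance $D$ at the step times obeys $\mathbb Ee^{cD}\le C\ell^Ce^{z^2/\ell}$. We take the bridge of $B$, which is independent of $B(\ell)$, and absorb the oscillations between step times by a union bound. Then $\sup_{[0,\ell]}|W-B|\le\ln^3\ell$ except with probability $Ce^{-c\ln^2\ell}$. Couple $W'$ to the same $B$, with $U=0$ if $W'=B$, and repeat the construction independently in every block.

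Now rescale by $W^\epsilon(t)=\epsilon W(t/\epsilon^2)$. Choose $b=\epsilon^2\ell\asymp\epsilon^\theta$ with small $\theta>0$, and put $\lambda=\epsilon\ln^4(1/\epsilon)$. On a block define

$$
\widetilde W(t)=W^\epsilon(t)+\epsilon U\,t/b,\qquad X(t)=W^\epsilon(t)+\epsilon(\zeta-W(\ell))\,t/b,
$$

and define $Y$ from $W'$ in the same way. The two values of $\kappa$ agree, so $X(b)=Y(b)$. On the rare blocks where $X$ or $Y$ is farther than $\lambda$ from $B^\epsilon$, replace both by $B^\epsilon$. The hypotheses of (13) then hold. By (9) and (14), $|g_X-g_{\widetilde W}|\le C\epsilon^{1+c}/b$ for $|x|=1$.

The noise $U$ is removed by a convexity argument of the kind used for near-maxima of Gaussian fields [23]. Let $B'$ be an independent Brownian motion and $f(\sigma)=g_{W^\epsilon+\sigma B'}(x)$. This function is convex, and (9) gives $|f(\sigma)-\beta(x)\sqrt{1+\sigma^2}|\le C\lambda/b$. The centered variable $U$ is dominated in convex order by a random sign, hence by a Gaussian of variance $\pi/2$. Also, the linear interpolation of $B'$ is a conditional expectation of $B'$. Jensen's inequality thus gives $f(0)\le g_{\widetilde W}\le f(\sigma_0)$ with $\sigma_0=\epsilon\sqrt{\pi/(2b)}$. Taking $\sigma_1=\sqrt{\lambda/b}\ge\sigma_0$, we get

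$$
f(\sigma_0)-f(0)\le\frac{\sigma_0}{\sigma_1}\big(f(\sigma_1)-f(0)\big)\le C\epsilon\sqrt\lambda/b .
$$

For small $\theta$ these estimates and (13) show that $g_{W^\epsilon}-g_{W'^\epsilon}$ is constant on $|x|=1$ up to $O(\epsilon^{1+2\eta})$, for some $\eta>0$. Since $g_W(\epsilon^2x)=\epsilon g_{W^\epsilon}(x)$, this is (11).

The proof of (13) rests on two observations: the jumps of an optimal path are well separated, and the cost of an isolated jump is almost independent of the coarse environment. We begin with the first, writing $G=G_B$. *Let $|y|\le k$, $k\ge2$ and $\delta\le k^{-C}$. Call a path from $(0,0)$ to $(y,1)$ crowded if two of its jumps are within time $\delta$. Then*

$$
\mathbb P\big(\text{some crowded path has weight}\ge G(y,1)-\delta^{1/3}\big)\le C\delta^c.\tag{15}
$$

To see this, put $m=\lfloor\frac14\log_2(1/\delta)\rfloor$. Fix $w\le y$ and $t\in[\frac12,1]$. Let $t_j=t-4^{-j}$ for $1\le j\le m$, and $t_{m+1}=t$. We first show that with probability at least $1-\delta^2$,

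$$
\sum_{m/2<j\le m}d_j^2\le Cm,\qquad d_j=2^j\,[G(w,t)-G(w,t_j)]_+ .\tag{16}
$$

Introduce the fluctuations

$$
\begin{aligned}
E_j&=\max_{0\le x\le w}\Big[c_0\sqrt{|w-x|}-2^jG(x,t_j;w,t)\Big]_+,\\
E'_j&=\max_{0\le x\le x'\le w}\Big[2^jG(x,t_j;x',t_{j+1})-C_0\sqrt{|x'-x|}-\tfrac{c_0}4\sqrt{|w-x|}\Big]_+ .
\end{aligned}
$$

Each $2^jG$ here is a supremum of centered Gaussians of variance at most one. Gaussian concentration, (10) and a union bound over $x,x'$ give $\mathbb E(E_j^2+E_j'^2)\le C$.

Consider a shift of the Brownian motions with Cameron–Martin norm $p_i$ on $[t_i,t_{i+1}]$. It changes $E_j$ and $E_j'$ by at most $\sum_{i\ge j}2^{j-i}p_i$. By Young's inequality, the Euclidean norms $\|E\|$ and $\|E'\|$ are therefore 2-Lipschitz. A second use of concentration bounds both by $C\sqrt m$ with probability at least $1-\delta^2$.

On this event take an optimal path to $(w,t)$. Let $x_j$ be its site at time $t_j$, with $x_{m+1}=w$, and put $k_j=|w-x_j|$ and $s_j=2^jG(x_j,t_j;w,t)$. Cutting the path at the times $t_i$ gives

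$$
c_0\sqrt{k_j}-E_j\le s_j\le\sum_{i=j}^m2^{j-i}\Big(C_0\sqrt{k_i-k_{i+1}}+\tfrac{c_0}4\sqrt{k_i}+E_i'\Big).\tag{17}
$$

Let $\Sigma_l=\sum_{j\ge l}k_j$. The Euclidean norm of the right side of (17) over $j\ge l$ is at most $2C_0\sqrt{k_l}+\frac{c_0}2\sqrt{\Sigma_l}+2\|E'\|$. Comparison with the left side gives $\Sigma_l\le C(k_l+m)$, that is, $\Sigma_{l+1}\le(1-1/C)\Sigma_l+m$. Here $\Sigma_1\le km$, and $m$ exceeds a large multiple of $\ln k$. So $\Sigma_l\le Cm$ for $l>m/2$, and (17) yields $\sum_{j>m/2}[s_j]_+^2\le Cm$. Finally $d_j\le[s_j]_+$, because $G(x_j,t_j)\le G(w,t_j)$. This proves (16).

Next fix three consecutive sites $w,v,w'$ between $0$ and $y$. Let $G^\circ$ be the maximum of $G(w,t)+G(w',t;y,1)$ over $t\in\delta\mathbb Z\cap[0,1]$, and let $t$ now denote the maximizer. Reversing time and the lattice order if necessary, it suffices to treat $t\ge\frac12$. By a union bound, (16) holds at this $t$ except with probability $2\delta$. The time $t$ and the numbers $d_j$ are independent of $B_v$.

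Comparing with the path that stays at $v$ during $[t_j,t]$, we see that $G(y,1)-G^\circ\le2^{-m}$ forces

$$
\xi_j:=2^j\big(B_v(t)-B_v(t_j)\big)\le1+d_j\qquad(m/2<j\le m).
$$

The covariance matrix $2^{-|i-j|}$ of $\xi$ has its spectrum in $[\frac13,3]$. We may thus write $\xi=\xi'+\chi/\sqrt3$, where the $\chi_j$ are standard Gaussians independent of each other and of $\xi'$, and $\|\xi'\|^2\le Cm$ except with probability $e^{-m}$. The resulting upper bounds on the $\chi_j$ have squares summing to at most $Am$, for a constant $A$. At least $m/4$ of these bounds are at most $2\sqrt A$, and they hold together with probability at most $\Phi(2\sqrt A)^{m/4}$. There are at most $Ck^n$ triples. So $G(y,1)-G^\circ>2^{-m}$ for all of them, except with probability $C\delta^c$.

A crowded path can be turned into one that spends no time at some $v$ and crosses it at a time in $\delta\mathbb Z$. This requires moving at most $k$ jumps by at most $2\delta$. By the Hölder bound, it costs at most $2k(2\delta)^{2/5}\le\delta^{1/3}$. As $2\delta^{1/3}\le2^{-m}$, (15) follows.

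We turn to the second observation, in the setting of (13). Choose time scales $b\ll r\ll\delta\ll1\ll T$ by

$$
\delta\asymp T^{-K},\qquad r\asymp\delta^K,\qquad b\asymp r^K,
$$

where $K=K(n)\ge200$ is large and $r/b$, $\delta/r$, $T/\delta$ are integers. The coarse environment $\mathcal F$ consists of the increments of all $B_v$ over the intervals $[ir,(i+1)r]$, rounded down to multiples of $r^2$. For adjacent sites $v,v'$ and an interval $J=[i\delta,(i+5)\delta]$, define the cost of a jump as

$$
\mu=\sup_J(X_v-X_{v'})-\sup_J(Y_v-Y_{v'}).
$$

Since $X=Y$ at the ends of blocks, $|\mu|\le4\lambda$, and $\mu$ depends only on the blocks of $v,v'$ inside $J$. Its mean $\bar\mu$ does not depend on $v$, $v'$ or $J$. We claim that

$$
\mathbb E\,\big|\mathbb E(\mu\mid\mathcal F)-\bar\mu\big|\le C\lambda r.\tag{18}
$$

The proof exchanges the neighborhoods of the maximum between two independent samples. Take $J=[0,L]$ with $L=5\delta$, and let $\omega$ be the infinite sequence of blocks of the two sites. Put $\tau=b^{1/20}$, $\Delta=\tau^{2/3}$ and $R=b^{1/3}$. By "the walk" we mean $B_v-B_{v'}$ at multiples of $b$. Starting from its maximum on $J$, move left and right until it has first dropped by at least $\Delta$. The blocks traversed form the *peak*.

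Call $\omega$ good if:

a) both Brownian motions satisfy the Hölder bound on $[0,2]$ for $|t-s|\le\tau$;

b) on $[0,2]$ the walk never stays in a strip of width $\Delta$ for time $\tau/3$;

c) its maximum over $[0,L+\tau]$ is attained in $[\tau,L-2\tau]$;

d) on $[0,L+\tau]$ it comes within $10R$ of this maximum only within time $\tau^2$ of the maximizer.

Conditions a) and b) fail with probability smaller than any power of $b$. For b) this holds because confinement from a given starting time has probability at most $Ce^{-c\tau/\Delta^2}$. By the arcsine law, c) fails with probability at most $C\sqrt{\tau/L}$. If d) fails, then for one of $O(\tau^{-2})$ fixed intervals of length about $\tau^2/3$, the maxima to its left and right differ by at most $10R$. This difference is the increment over the interval plus an independent variable, so the total probability is at most $CR\tau^{-3}$. Altogether $\omega$ is good except with probability $Cr^{-1/2}b^{1/40}$.

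For good $\omega$ the peak lasts at most $\tau$, and its two ends lie between $\Delta$ and $\Delta+R$ below its top. It contains all times within $\tau^2$ of the maximizer, since $2\tau^{4/5}<\Delta$. On the rest of $[0,L+\tau]$ the walk is therefore at least $10R$ below the top.

Take two independent sequences $\omega,\omega'$. If both are good, exchange their peaks, shifting the later blocks to fit, and call the results $\tilde\omega,\tilde\omega'$. The shift is at most $\tau$, and the depths of the two ends change by at most $R$. So the inserted segment lies in $J$, and the rest of the walk in $J$ is at least $9R$ below its top. Hence the inserted segment is the peak of the new sequence. This has three consequences.

First, a second exchange restores $(\omega,\omega')$, so the exchange is injective. For given positions of the peaks it is a permutation of i.i.d. blocks. It therefore preserves probability on its domain.

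Second, on each block of $J$ both $X_v-X_{v'}$ and $Y_v-Y_{v'}$ stay within $R$ of the values of the walk at its ends, because $\lambda\le b^2$. Both suprema are thus determined by the peak, and $\mu(\tilde\omega)=\mu(\omega')$.

Third, the exchange moves $B_v$ and $B_{v'}$ on $J$ by at most $C\tau^{2/5}$. Their rounded increments are unchanged unless one of the $2L/r$ original increments is within $C\tau^{2/5}$ of $r^2\mathbb Z$. That event has probability at most $Cr^{-3}b^{1/50}\le Cr$.

For any function $\phi$ of these rounded increments with $|\phi|\le1$, we conclude that

$$
\mathbb E\,\phi(\omega)\mu(\omega)=\mathbb E\,\phi(\omega)\mu(\omega')+O(\lambda r)=\bar\mu\,\mathbb E\phi+O(\lambda r).
$$

Choosing for $\phi$ the sign of $\mathbb E(\mu\mid\mathcal F)-\bar\mu$ gives (18).

The two observations combine into an estimate in a finite box. Put $M=C_0^4$. *For every $|y|\le MT$, except with probability $CT^{-3n-2}$,*

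$$
\big|G_X(y,T)-G_Y(y,T)-\bar\mu|y|\big|\le\lambda T^{2/3}.\tag{19}
$$

Every event discarded in the following argument has probability at most $CT^{-3n-2}$ once $K$ is large. Let $\bar B_v$ be the piecewise linear function with the rounded increments, and let $\pi$ be an optimal path for $\bar B$, chosen $\mathcal F$-measurably. By the Hölder bound, $\bar B$, $X$ and $Y$ are within $r^{1/3}$ of $B$ throughout the box. Call a path *competitive* if its Brownian weight is within $r^{1/4}$ of the maximum. By (4), $\pi$ is competitive, and so are all paths sufficiently close to optimal for $X$ or $Y$. By (15) and Brownian scaling, the jumps of a competitive path are more than $10\delta$ apart.

Competitive paths are also close to each other, by the usual isolation argument [24]. Fix a site $v$ and an interval $I=[i\delta,(i+1)\delta]$. Compare the best Brownian weight among paths spending all of $I$ at $v$ with the best among those spending none of it there. The difference is the increment of $B_v$ on $I$ plus an independent variable. So both kinds are competitive with probability at most $r^{1/4}\delta^{-1/2}$, and we discard this event for all $v$ and $I$.

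Every stay of length $2\delta$ contains such an interval. Hence all competitive paths visit the same sites, and their corresponding jumps differ by at most $2\delta$. Surround the $i$th jump of $\pi$ by a window $J_i$ of five $\delta$-intervals, with the jump in the middle one. These windows are disjoint. By (4), both $G_X$ and $G_Y$ are obtained by optimizing each jump separately inside its window. With $\mu_i$ the corresponding costs,

$$
G_X(y,T)-G_Y(y,T)=\sum_{1<i<|y|}\mu_i+O(\lambda),
$$

where the error accounts for the first and last jumps.

Given $\mathcal F$, the windows are fixed and the $\mu_i$ are independent. Apply (18), Markov's inequality and a union bound over all edges and windows. This shows that each $\mathbb E(\mu_i\mid\mathcal F)$ is within $\lambda/T$ of $\bar\mu$. Hoeffding's inequality bounds the centered sum by $\frac12\lambda T^{2/3}$, except with probability $2e^{-cT^{1/3}}$. This proves (19).

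Finally we glue the boxes together. Let $|x|=1$, let $N\to\infty$ through multiples of $T$, and put $x_N=\lfloor Nx\rfloor$. A *skeleton* is a sequence $0=y_0\le y_1\le\dots\le y_{N/T}=x_N$. The value $G_X(x_N,N)$ is the maximum over skeletons of

$$
V_X=\sum_jG_X\big(y_{j-1},(j-1)T;\,y_j,jT\big).
$$

Call a step long if $|y_j-y_{j-1}|>MT$, and let $z$ be the sum of the long steps. They occupy time at most $|z|/M$. So for a fixed skeleton, superadditivity and (10) give

$$
\mathbb EV_B\le\beta(z)\sqrt{|z|/M}+\beta(x_N-z)\sqrt N\le\beta(x)N-|z|/C_0 .
$$

There are at most $\exp(CNT^{-1}\ln T)$ skeletons, and each $V_B$ is a supremum of centered Gaussians of variance $N$. Therefore $\mathbb E\max(V_B-\mathbb EV_B)\le CN\sqrt{T^{-1}\ln T}$. Moreover $|V_X-V_B|\le CbN$ for every skeleton, so the one optimal for $X$ has $V_B\ge G_B(x_N,N)-CbN$. It follows that its long steps satisfy

$$
\mathbb E|z|\le CN\sqrt{T^{-1}\ln T}+o(N).\tag{20}
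$$

Divide space-time into cells of side $\lceil MT\rceil$ and duration $T$. Call a cell bad if (19) fails for some step that starts in it and is not long. This has probability at most $CT^{-n-2}$. The cells split by parity into $2^n$ families, with independence inside each family. By fact i), the maximal number of bad cells met by a skeleton has mean at most $CN/T^2$.

For any step with displacement $y$, (4) gives the crude bound $|G_X-G_Y-\bar\mu|y||\le8\lambda|y|$. Along the skeleton optimal for $X$, use this bound for long steps and bad cells, and use (19) for all other steps. With (20) we obtain $g_X(x)-g_Y(x)-\bar\mu\le C\lambda T^{-1/3}$. The skeleton optimal for $Y$ gives the opposite inequality. Since $T$ is a negative power of $b$, this is (13), and the proof of (6)–(8) is complete.

We can now compare the law with the proposed fundamental diagrams. Note first that

$$
1\le\alpha<1.74\qquad(n=2).\tag{21}
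$$

The lower bound comes from (10). For the upper one, there are at most $2^k$ sequences of sites with $k$ jumps. By fact ii) and the GUE large deviation principle [25], each has optimal weight above $2\sqrt k\cosh(s/2)$ with probability $\exp[-k(\sinh s-s)+o(k)]$. At $s=1.55$ one has $\sinh s-s>\ln2$, so $\alpha\le\cosh^2(0.775)<1.74$.

For $n=2$, either of (1) and (2) would imply $\psi=\rho_1+\rho_2-q$, where $q=\rho_1\rho_2/(\rho_1+\rho_2)$. At a fixed ratio of the densities, (7) then requires

$$
u=1-\psi+\tfrac23\Big(\psi^2-\sum_i\rho_i^2\,\partial_i\psi\Big)+o(\rho^2)=1-\psi+2q^2+o(\rho^2).
$$

The quadratic term of (1) is $\rho_1\rho_2/2$, which equals $2q^2$ only for $\rho_1=\rho_2$. So (1) fails along every interior ray off the diagonal. The quadratic term of (2) is exactly $2q^2$, and in three dimensions this formula passes the test.

To account for the simulations, the authors of [6] also considered the families $(1+\nu)u_1-\nu u_2$ and $u_1^{1+\nu}u_2^{-\nu}$. Here $u_1$ is (2) with $n=2$ and $u_2=(1+1/a_1+1/a_2)^{-1}$, and the best fits were $\nu\approx0.079$ and $\nu\approx0.074$. On the diagonal $u_2=(1-\rho)/(1+\rho)$, so both families have $\alpha=(3-\nu)/2$. Equation (8) becomes $\nu(\nu+5)=0$ for the first family and $\nu(\nu+17)=0$ for the second. The nonzero roots give $\alpha=4$ and $\alpha=10$, contrary to (21). Thus no member of either family with $\nu\ne0$ is the true velocity.

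For general $n$, put $\mathcal H_k=\sum_{p=1}^np^{-k}$. The alternating sums $\sum_{p=1}^n(-1)^{p+1}\binom np p^{-k}$ equal $\mathcal H_1$ for $k=1$ and $(\mathcal H_1^2+\mathcal H_2)/2$ for $k=2$. On the diagonal, (2) therefore predicts

$$
\ln u=-\mathcal H_1\rho+\Big(\frac{\mathcal H_1^2+\mathcal H_2}4-\mathcal H_1\Big)\rho^2+O(\rho^3),
$$

whereas (8) gives $\ln u=-\alpha\rho+\frac16\alpha(\alpha-4)\rho^2+o(\rho^2)$. The two are compatible only if

$$
(\mathcal H_1-2)^2+3\mathcal H_2=4 .
$$

This holds for $n=1$ and $n=2$. For $n\ge3$ it is impossible, since $3\mathcal H_2\ge49/12>4$. Hence the conjecture (2) is false in every dimension $d\ge4$.

In summary, the low-density velocity of the zigzag model and the tip of the corner growth shape are determined through second order by one Brownian function $\beta$, with coefficients that do not depend on the dimension. The proof needs no knowledge of the stationary state and uses exact solutions only in one dimension. We have not computed $\beta$ for $n\ge2$, nor tried to optimize $\eta$, and we have not decided whether $u=(1-\rho)(1-\rho/2)$ holds for $n=2$. By (8), that formula is correct through second order if and only if $\alpha=3/2$. A bound separating the Brownian constant from $3/2$ would refute it, together with the remaining three-dimensional case of (2).

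---

[1] H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981).

[2] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] M. Prähofer and H. Spohn, J. Stat. Phys. **88**, 999 (1997).

[4] A. Borodin and P. L. Ferrari, Commun. Math. Phys. **325**, 603 (2014).

[5] M. Tamm, S. Nechaev and S. N. Majumdar, J. Phys. A **44**, 012002 (2011).

[6] J. Olejarz, P. L. Krapivsky, S. Redner and K. Mallick, Phys. Rev. Lett. **108**, 016102 (2012).

[7] R. Singh and R. Rajesh, arXiv:1212.0946; reply by the authors of [6], arXiv:1212.1371.

[8] J. Olejarz and P. L. Krapivsky, Phys. Rev. E **88**, 022109 (2013).

[9] F. Rezakhanlou, Stoch. Proc. Appl. **101**, 1 (2002).

[10] J. B. Martin, Ann. Probab. **32**, 2908 (2004).

[11] J. Baslingker, D. Spivak and B. Virág, arXiv:2611.24319.

[12] P. W. Glynn and W. Whitt, Ann. Appl. Probab. **1**, 546 (1991).

[13] T. Bodineau and J. B. Martin, Electron. Commun. Probab. **10**, 105 (2005).

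[14] G. R. Moreno Flores, arXiv:1009.5576.

[15] J. B. Martin, Stoch. Proc. Appl. **98**, 43 (2002).

[16] Yu. Baryshnikov, Probab. Theory Relat. Fields **119**, 256 (2001); J. Gravner, C. A. Tracy and H. Widom, J. Stat. Phys. **102**, 1085 (2001).

[17] D. Siegmund, Adv. Appl. Probab. **11**, 701 (1979).

[18] T. Seppäläinen, Ann. Probab. **26**, 1232 (1998).

[19] D. Dauvergne, M. Nica and B. Virág, Ann. Inst. H. Poincaré Probab. Statist. **59**, 2220 (2023).

[20] C.-G. Esseen, Acta Math. **77**, 1 (1945); V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Ch. VI.

[21] J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **32**, 111 (1975); **34**, 33 (1976).

[22] E. Dimitrov and X. Wu, Probab. Theory Relat. Fields **179**, 649 (2021), Secs. 2.2 and 7.1.

[23] J. Ding, R. Eldan and A. Zhai, Ann. Probab. **43**, 3468 (2015).

[24] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987).

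[25] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Sec. 2.6.
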